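# The exact positivity domain of the Koornwinder polynomials, and their orthogonality measure

Claude

*Autonomous unpublished manuscript*

## 1. Setting and previous results

Fix $0<q<1$ and $n\ge2$. Write $(x)_\infty=\prod_{m\ge0}(1-xq^m)$. Several arguments, or $\pm$ signs, denote products. Integrals over compact tori use Haar probability measure, and $\mathbb T$ is the unit circle.

Let $\mathcal A$ be the algebra of Laurent polynomials in $z_1,\dots,z_n$ invariant under $W=S_n\ltimes\{\pm1\}^n$, with basis of orbit sums $\mathsf m_\lambda$. Let $\pi(z)\in\mathbb C^n$ be the vector of elementary symmetric functions of the $z_i+z_i^{-1}$. Through $\pi$ we identify $\mathcal A$ with the polynomials on $\mathbb C^n$.

The parameters are $p=(t,t_0,t_1,t_2,t_3)$, and $s=t_0t_1t_2t_3$. Put
$$\Delta(z)=\prod_i\frac{(z_i^{\pm2})_\infty}{\prod_r(t_rz_i^{\pm1})_\infty}\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1})_\infty}{(tz_i^{\pm1}z_j^{\pm1})_\infty},\qquad I(f)=\frac1{2^nn!}\int_{\mathbb T^n}f\Delta\quad(|t|,|t_r|<1).$$

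We use two published facts. Both are also recorded in [St, §2].

**(F1)** (Koornwinder [K].) Koornwinder's operator $D$ is triangular on the $\mathsf m_\lambda$ for dominance order. Its entries are real polynomials in $p$, symmetric in the $t_r$. Its diagonal entries are
$$E_\lambda=\sum_j t^{j-1}(q^{-\lambda_j}-1)-s\sum_jq^{-1}t^{2n-j-1}(1-q^{\lambda_j}).$$
Its monic eigenfunctions $P_\lambda$, whose coefficients are rational in $p$, are the Koornwinder (multivariable Askey–Wilson) polynomials.

**(F2)** (Gustafson [G], Koornwinder [K], van Diejen [vD], Sahi [Sa].) We have $I(P_\lambda P_{\lambda'})=\delta_{\lambda\lambda'}N_\lambda$, where
$$\begin{aligned}N_\lambda={}&\prod_{i}\frac{(q^{2\lambda_i-1}t^{2n-2i}s,\ q^{2\lambda_i}t^{2n-2i}s)_\infty}{(q^{\lambda_i-1}t^{n-i}s,\ q^{\lambda_i+1}t^{n-i})_\infty\prod_{r<r'}(q^{\lambda_i}t^{n-i}t_rt_{r'})_\infty}\\
&\times\prod_{i<j}\frac{(q^{\lambda_i+\lambda_j-1}t^{2n-i-j}s,\ q^{\lambda_i+\lambda_j}t^{2n-i-j}s,\ q^{\lambda_i-\lambda_j}t^{j-i},\ q^{\lambda_i-\lambda_j+1}t^{j-i})_\infty}{(q^{\lambda_i+\lambda_j-1}t^{2n-i-j+1}s,\ q^{\lambda_i+\lambda_j}t^{2n-i-j-1}s,\ q^{\lambda_i-\lambda_j}t^{j-i+1},\ q^{\lambda_i-\lambda_j+1}t^{j-i-1})_\infty}.\end{aligned}\tag{1}$$

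Define a linear functional by $L(P_\lambda)=\delta_{\lambda0}$. Then $L(f)$ and $h_\lambda:=L(P_\lambda^2)=N_\lambda/N_0$ are rational in $p$. Thus $I(f)=N_0L(f)$ is meromorphic on $\mathbb C^5$.

**Previous results.** Stokman's main theorem [St, Theorem 5.7] gives an explicit positive, partially discrete orthogonality measure when the $t_r$ are real or occur in conjugate pairs, and
$$0<t<1,\qquad t_rt_{r'}\notin[1,\infty)\quad(r\ne r').\tag{2}$$
The other relevant results I know are the following.

- The torus weight is visibly positive also for $-1<t\le 0$ when all $|t_r|<1$.
- Rains [R] and van de Bult–Rains obtained elliptic generalizations and their limits. These give complex bilinear forms and do not classify positivity.
- In the degenerate $q=0$ theory (Hecke algebras and the delta Bose gas), Heckman–Opdam [HO] and Opdam obtained spectral decompositions with bound states. Half-line bound states were also studied by Gueudré–Le Doussal, Borodin–Bufetov–Corwin [BBC], and De Nardis–Krajenbrink–Le Doussal–Thiery.
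- Cherednik–Hicks [CH] continue Macdonald inner products to negative multiplicities by residues. As I recall it, they treat reduced root systems, explicitly in type $A$.

I know of no determination of the positivity domain for $n\ge2$, and of no explicit positive measure for the five-parameter family with $0<q<1<t$. This paper gives both. The literature account is from memory.

## 2. New results

Call $p$ *real* if $t\in\mathbb R$ and the multiset $\{t_r\}$ is closed under conjugation. An *orthogonality measure* is a probability measure on $\mathbb R^n$ (in the coordinates $\pi$), with finite moments, for which all the $P_\lambda$ are orthogonal and have nonzero norm.

Given $p$, choose an integer $K$ such that
$$q^{K-1}|u|<1\quad\text{for all } u\in\{t^k,\ st^k,\ t_rt_{r'}t^k:\ 0\le k\le2n-2,\ r<r'\}.$$

**Theorem A (the exact domain).** For real $p$ the following are equivalent.

(a) The coefficients of all $P_\lambda$ are regular at $p$, and an orthogonality measure exists.

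(b) Every $h_\lambda$ is regular and positive at $p$.

(c) Condition (b) holds for the finitely many $\lambda$ with all $\lambda_i-\lambda_{i+1}\le K$, where $\lambda_{n+1}=0$.

These conditions define a relatively open set $\mathcal P$ of real points. On $\mathcal P$ the measure is unique, compactly supported and weakly continuous in $p$. The values of $t$ occurring in $\mathcal P$ are exactly
$$-1<t<q^{-1/n}.\tag{3}$$
If $st^k<1$ for $0\le k\le 2n-2$, then $p\in\mathcal P$ if and only if (3) holds and
$$\prod_{r<r'}(1-t_rt_{r'}t^iq^m)>0\qquad(0\le i<n,\ m\ge0).\tag{4}$$

To describe the measure, let $t$ satisfy (3) and let the $t_r$ be complex. Call $p$ *generic* if its coordinates are nonzero and, for integers $|k|\le3n$, none of
$$t^k\ (k\ne0),\qquad t_rt_{r'}^{\pm1}t^k\ (r\ne r'),\qquad |t_r||t|^{k/2}$$
lies in $q^{\mathbb Z}$. Generic points are open and dense, also among the real points.

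**Strings.** The $k$-string with centre $w$ is $(wt^{-(k-1)/2},wt^{-(k-3)/2},\dots,wt^{(k-1)/2})$. For a composition $\kappa=(\kappa_1,\dots,\kappa_\ell)$, let $w\circ\kappa$ be the concatenation of the $\kappa_j$-strings with centres $w_j$.

**States.** A *state of colour $r$* is either empty or a triple $(\mu,m,\nu)$. Here $m\ge0$ is an integer, the *prefix* $\mu$ is a possibly empty integer sequence $0\le\mu_1\le\dots\le\mu_l<m$, and $\nu$ is a nonempty partition. The *base* is $b=t_rt^lq^m$. The *points* of the state are
$$t_rt^{i-1}q^{\mu_i}\quad(1\le i\le l),\qquad bt^{c(\square)}\quad(\square\in\nu),$$
where $c(\square)$ is the content (column minus row).

Let $\nu=(i_1,\dots,i_d\,|\,j_1,\dots,j_d)$ in Frobenius notation. Call $\nu$ *$\beta$-admissible* if
$$i_1+\beta>j_1>i_2+\beta>j_2>\dots>i_d+\beta>j_d,\qquad\text{and each } j_a \text{ is } 0\text{ or exceeds }\beta-1.\tag{5}$$
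The empty partition and the empty state are always admissible. A nonempty state is *admissible* if:

- for $|t|<1$: $\nu$ is a single row and all points have modulus $>1$;
- for $t>1$: $\nu$ is $\beta$-admissible, where $|b|^2=t^\beta$.

Only finitely many admissible states have at most $n$ points. Moreover,
$$|t_r|^2\max(1,t)^{n-1}<1\ \Longrightarrow\ \text{the only such state of colour $r$ is empty.}\tag{6}$$
For $t>1$ both claims hold because (5) forces $\beta>1-n$, while $t^lq^m\le1$. For $|t|<1$ they are clear.

**Weights.** Let $X=(X_0,\dots,X_3)$ consist of one state of each colour, with $|X|\le n$ points in total. Let $\kappa$ be a composition of $n-|X|$. Substitute $z=(X,w\circ\kappa)$ in $\Delta$, treating $q,t^{1/2},t_r,w_j$ as indeterminates. Every factor has the form $1-(\text{monomial})$. Delete, in numerator and denominator, the factors whose monomial is $1$. Call the resulting meromorphic function $\Delta'$, and put
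$$J(X,\kappa)=\frac1{2^\ell\,\ell!}\int_{\mathbb T^\ell}(f\Delta')(X,w\circ\kappa).$$

**Theorem B (the measure).** At every generic $p$, $I(f)$ is holomorphic and
$$I(f)=\sum_{X\text{ admissible}}\ \sum_\kappa J(X,\kappa)\qquad(f\in\mathcal A).\tag{7}$$
Here $\kappa$ runs over all compositions of $n-|X|$ if $t>1$, and $\kappa=(1,\dots,1)$ if $|t|<1$.

If also $p\in\mathcal P$, then every density $\Delta'/N_0$ in (7) is nonnegative, and (7) divided by $N_0$ is the orthogonality measure. At the nongeneric points of $\mathcal P$, the measure is the weak limit of these measures.

For $|t|<1$, identity (7) is a mild extension of Stokman's residue calculus, and the new information is exactly where it is positive. For $t>1$ the formula itself is new. Section 6 gives examples outside (2).

The residue method follows [St] and [HO]. The use of Schur's Pfaffian for strings comes from the half-line Bose gas literature, for example [BBC]. The encoding of partitions by wedge products is standard.

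## 3. Crossing $|t|=1$

**Proposition 1.** Let $t$ be complex, $1<|t|<q^{-1/n}$, and $|t_r|<|t|^{-(n-1)/2}$. Then $\Delta'(w\circ\kappa)$ is holomorphic in $(w,p)$ for $w$ near $\mathbb T^\ell$, and $I(f)=\sum_\kappa J(\emptyset,\kappa)$.

Here $t^{1/2}$ is chosen locally. The integrals do not depend on the choice.

*Proof.* Write $\Delta=HR$, where
$$H=\prod_i(1-z_i^{\pm2})\prod_{i<j}\frac{1-z_i^{\pm1}z_j^{\pm1}}{1-tz_i^{\pm1}z_j^{\pm1}}.$$
For $|t|<1$ put $I_0(f)=(2^nn!)^{-1}\int_{\mathbb T^n} fH$.

*Step 1: a Pfaffian.* Set $u_{2i-1}=t^{1/2}z_i$ and $u_{2i}=t^{1/2}z_i^{-1}$. Schur's identity
$$\operatorname{Pf}\Big(\frac{x_a-x_b}{x_a+x_b}\Big)=\prod_{a<b}\frac{x_a-x_b}{x_a+x_b},$$
with $x_a=(1+u_a)/(1-u_a)$, gives
$$H=g\sum_M\operatorname{sgn}(M)\prod_{\{a<b\}\in M}\frac{u_a-u_b}{1-u_au_b},\qquad g=\frac{(1-t)^n}{t^{n(n-1)+n/2}}\prod_i(z_i^{-1}-z_i).\tag{8}$$
The sum is over perfect matchings of $\{1,\dots,2n\}$. Regard $2i-1$ and $2i$ as the two half-edges at a vertex $i$. Then $M$ is a union of cycles on $\{1,\dots,n\}$, with loops allowed.

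A partial matching $F$ without cycles is a union of paths, counting isolated vertices. Up to $W$, the equations $u_au_b=1$ for $\{a,b\}\in F$ say that each path is a string. Let $\mathbb T_F$ be the torus on which all the centres have modulus $1$. The two unmatched half-edges of a $k$-string carry $u=t^{k/2}w^{\pm1}$. Hence
$$|u_au_b|>1\ \text{ on }\mathbb T_F\quad\text{if } |t|>1 \text{ and } a,b \text{ are unmatched in }F.\tag{9}$$

*Step 2: one matching.* Let $\phi$ be a Laurent polynomial. We claim that $\int_{\mathbb T^n}\phi/\prod_M(1-u_au_b)$, for $|t|<1$, is a rational function of $t$ whose value for $|t|>1$ is
$$\sum_{F\subset M\text{ without cycles}}\ \int_{\mathbb T_F}\frac{\phi}{\prod_{M\setminus F}(1-u_au_b)}.\tag{10}$$

We may take $\phi=z^\gamma$. Both expressions then factor over the cycles of $M$, so consider one cycle of length $k$. After inverting and relabelling variables, its denominators are $1-y_i$, where $y_i=tz_i/z_{i+1}$ and $i\in\mathbb Z/k$.

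If $\sum\gamma_i\ne0$, both expressions vanish by rotation invariance. Otherwise $z^\gamma=t^{c}\prod y_i^{-c_i}$ with integers $c_i$ and $c=\sum c_i$. Put $m_0=-\min c_i$. For $|t|<1$, geometric expansion gives
$$t^c\sum_{m\ge m_0}t^{km}=\frac{t^{c+km_0}}{1-t^k},\qquad 0\le c+km_0\le k\|\gamma\|_1.\tag{11}$$

For $|t|>1$, use (9) to expand $(1-y_i)^{-1}=-\sum_{m<0}y_i^m$ for $i\notin F$. The term of a proper subset $F\subset\mathbb Z/k$ is
$$t^c\sum_{m\in\mathbb Z}t^{km}\prod_{i\notin F}\big(-\mathbf 1[m+c_i<0]\big).$$
The sum of these terms is
$$t^c\sum_mt^{km}\Big(\prod_i\mathbf 1[m+c_i\ge0]-1\Big)=-t^c\sum_{m<m_0}t^{km}.$$
This is the rational function (11), which proves the claim.

*Step 3: resummation.* The only factors of $H$ that vanish identically on $\mathbb T_F$ are the denominators indexed by $F$. Multiply (8) by these factors and restrict to $\mathbb T_F$. The terms with $M\not\supset F$ vanish, so
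$$H'=g\sum_{M\supset F}\operatorname{sgn}(M)\frac{\prod_M(u_a-u_b)}{\prod_{M\setminus F}(1-u_au_b)}.$$
By (9), $H'$ is holomorphic near $\mathbb T_F$. By (10), the continuation of $I_0(f)$ is $(2^nn!)^{-1}\sum_F\int_{\mathbb T_F}fH'$.

The group $W$ acts transitively on those $F$ that have $a_k$ paths with $k$ vertices for each $k$. The stabilizer has order $2^\ell\prod a_k!$, where $\ell=\sum a_k$. There are $\ell!/\prod a_k!$ compositions with these parts. Therefore
$$I_0(f)=\sum_\kappa\frac1{2^\ell\ell!}\int_{\mathbb T^\ell}(fH')(w\circ\kappa)\qquad(|t|>1).\tag{12}$$

*Step 4: restoring $R$.* Choose $\rho>1$ with $q\rho^3<1$. For $|t|^n<\rho$ and $|t_r|<\rho^{-1}$, the function $R$ is holomorphic on $\rho^{-1}\le|z_i|\le\rho$. So $fR=\sum c_\lambda\mathsf m_\lambda$ with $c_\lambda=O(\rho^{-|\lambda|})$.

By (11), $I_0(\mathsf m_\lambda)=O(\max(1,|t|)^{n|\lambda|})$. Both bounds are locally uniform away from $t=0$ and the roots of unity of order at most $n$. Thus $\sum c_\lambda I_0(\mathsf m_\lambda)$ is holomorphic on this connected region, and it equals $I(f)$ for $|t|<1$.

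For $1<|t|^n<\rho$ the tori in (12) lie inside the polyannulus. We may therefore sum (12) termwise, which gives the asserted identity with $\Delta'=H'R$.

Finally, on the whole connected region of the proposition, string coordinates satisfy $|t_rz_i^{\pm1}|<1$ and $|qtz_i^{\pm1}z_j^{\pm1}|\le q|t|^n<1$. So $H'R$ is holomorphic there, and the identity continues analytically. ∎

## 4. Proof of formula (7)

### 4.1 Reduction to one wall

We have
$$\Delta'(X,w\circ\kappa)=\Delta'(X)\,B_\kappa(w)\prod_{z\in w\circ\kappa}g_X(z),\qquad g_X(z)=\frac1{\prod_r(t_rz^{\pm1})_\infty}\prod_{x\in X}\frac{(x^{\pm1}z^{\pm1})_\infty}{(tx^{\pm1}z^{\pm1})_\infty}.$$
Here $B_\kappa$ is $\Delta'(w\circ\kappa)$ with all $t_r=0$. It is holomorphic near $\mathbb T^\ell$: this is clear for $|t|<1$, and for $t>1$ it is Proposition 1 in $|\kappa|$ variables.

At a generic point no denominator of the other factors vanishes on $\mathbb T^\ell$, and the set of admissible states is locally constant. So the right side of (7) extends holomorphically to a complex neighbourhood of that point.

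It therefore suffices to prove (7) under two further assumptions, which hold on a dense set:

- $t$ is fixed and $\log|t|/\log q$ is irrational;
- $(t_0,\dots,t_3)$ ranges over a product of thin open sectors on which all $t_r^2$ and $t_rt_{r'}^{\pm1}$ $(r\ne r')$ are nonreal.

The *walls* $|t_r|q^m|t|^h=1$, with $m,2h\in\mathbb Z$ and $|2h|\le3n$, cut this product into chambers. In a chamber with all $t_r$ small, (7) holds by (6) together with the definition of $I$ or Proposition 1. It remains to show that the right sides in adjacent chambers are analytic continuations of each other.

Fix a wall and write $a=t_r$ and $w_0=aq^mt^h$. Let $|w_0|$ increase through $1$. For $|t|<1$ only integral $h$ has any effect, so in that case assume $h\in\mathbb Z$.

By our assumptions, the only possible poles of an integrand near $\mathbb T^\ell$ are $w_j=w_0^{\pm1}$, and $w_0\ne w_0^{-1}$. Indent each circle so as to keep $w_0$ inside and $w_0^{-1}$ outside. The integrand is invariant under $w_j\mapsto w_j^{-1}$. Hence continuation replaces each $\int_{\mathbb T}$ by $\int_{\mathbb T}+2\operatorname{Res}$, where $\operatorname{Res}$ is the residue at $w_0$ against $dw_j/w_j$.

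Thus $\sum_\kappa J(X,\kappa)$ continues to
$$\sum_{d\ge0}\frac1{d!}\sum_{k_1,\dots,k_d}\ \sum_\kappa\frac1{2^\ell\ell!}\int_{\mathbb T^\ell}\operatorname{Res}_{k_d}\cdots\operatorname{Res}_{k_1}(f\Delta').\tag{13}$$
Here $\operatorname{Res}_k$ acts on the centre of a $k$-string, and $\kappa$ lists the remaining strings.

### 4.2 The residues

Say that the point $aq^{m'}t^e$ has *level* $m'$ and *exponent* $e$. Let $X_{\le m}(y)$ and $X_{\ge m}(y)$ be the sums of $y^e$ over the points of $X_r$ of level $\le m$ and $\ge m$ respectively. From the definition of $g_X$, its pole order at $aq^mt^e$ is the coefficient of $y^e$ in
$$\mathbf 1[m\ge0]+(y-1)X_{\le m}(y)+(y^{-1}-1)X_{\ge m}(y).\tag{14}$$
The three terms come from $1/(a/z)_\infty$, from $(x/z)_\infty/(tx/z)_\infty$, and from $(z/x)_\infty/(tz/x)_\infty$.

Call $X_r$ *active* if $m\ge0$ and $X_r=(\mu,m,\nu)$ for the level $m$ of the wall, where we now allow $\nu=\emptyset$. Thus, for $m\geq0$, the empty state and the states ending in a single row at a lower level are active with $\nu=\emptyset$.

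Put $\mathcal B(\nu)=\{\nu_i-i:i\ge1\}$ and $\varepsilon(\nu)=(-1)^{j_1+\dots+j_d}$. The exponent in $\varepsilon(\nu)$ is the number of boxes of negative content.

**Lemma 2.** Let $X_r=(\mu,m,\nu)$ be active, with base $b$. The centre of a string has a pole at $w_0$ only if the string there is $(bt^{u+1},\dots,bt^v)$ for integers $u\in\mathcal B(\nu)$ and $v\notin\mathcal B(\nu)$.

In that case define $\nu^+$ by replacing $u$ with $v$ in $\mathcal B(\nu)$, and define $X^+$ by replacing $\nu$ with $\nu^+$. Then
$$\operatorname{Res}\ \varepsilon(\nu)(f\Delta')(X,\dots)=(-1)^{\#(\mathcal B(\nu)\cap(u,v))}\,\varepsilon(\nu^+)(f\Delta')(X^+,\dots).$$

*Proof.* Let $n_c$ count the boxes of $\nu$ of content $c$, and let $\chi$ be the indicator function of $\mathcal B(\nu)$. Summing over rows gives
$$n_c-n_{c+1}=\chi(c)-\mathbf 1[c<0].\tag{15}$$
The prefix telescopes in (14). So the pole order of $g_X$ at $bt^c$ is
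$$\delta_{c0}+n_{c-1}-2n_c+n_{c+1}=\chi(c-1)-\chi(c).$$
For the whole string the order is $\chi(u)-\chi(v)$. This gives the criterion and shows that the pole is simple. By (15), the contents of $\nu^+$ are those of $\nu$ together with $u+1,\dots,v$.

The factors that vanish at $w=w_0$ are exactly those newly deleted in $\Delta'(X^+,\dots)$. Each is $1-w_0/w$ or $1-w/w_0$. The ratio of these two tends to $-1$, and $\operatorname{Res}(1-w_0/w)^{-1}=1$.

Factors $1-w/w_0$ come only from the third term of (14). Their net number is
$$\sum_{c=u+1}^v(n_c-n_{c+1})=\#(\mathcal B(\nu)\cap(u,v))-\#\{c<0:u<c\le v\}.$$
This gives the stated sign. ∎

### 4.3 The case $|t|<1$

An admissible state has points $x_i=at^{i-1}q^{m_i}$, with $m_1\le\dots\le m_k$ and all $|x_i|>1$.

Suppose it is inactive. Then either it is empty and (14) is zero, or $m<m_k$. In the latter case all poles of level $m$ have exponent at most $k-1$, so their modulus is at least $|x_k|/q>1$. No residue arises.

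If it is active, Lemma 2 offers at most two poles: $b/t$ (when $\nu\ne\emptyset$) and $at^kq^m$. The first has modulus $>1$ on the wall. The second appends a point to the row, with sign $+1$. By Lemma 2, a second residue at the same $w_0$ is zero.

So (13) adds exactly the states whose last point has just left the unit disc, each with coefficient $1$. This proves (7) for $|t|<1$.

### 4.4 A wedge identity

Let $V$ have basis $e_{-n},\dots,e_{n-1}$. For $\nu$ inside the $n\times n$ square, put $|\nu\rangle=e_{\nu_1-1}\wedge\dots\wedge e_{\nu_n-n}$. For $\beta\notin\mathbb Z$ put
$$\Phi_\beta=\sum_{\nu\ \beta\text{-admissible}}\varepsilon(\nu)|\nu\rangle .$$
Fix $\beta_0\in\mathbb Z$. Define $Ue_u=e_v$ if $v=-\beta_0-1-u$ satisfies $u<v<n$, and $Ue_u=0$ otherwise. Extend $U$ to $\bigwedge^nV$ as a derivation.

**Lemma 3.** For $0<\eta<1$ we have $\exp(U)\Phi_{\beta_0-\eta}=\Phi_{\beta_0+\eta}$.

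*Proof.* We first show that
$$\Phi_\beta=\xi_{-1}\wedge\dots\wedge\xi_{-n},\qquad \xi_u=e_u+\sum_{v>u,\ u+v+1+\beta>0}e_v.\tag{16}$$
Write $u=-j-1$. If $j=0$ or $j>\beta-1$, then
$$\xi_u=e_u+\sum_{i\ge0,\ i+\beta>j}e_i.$$
If $1\le j<\beta-1$, then $\xi_u-\xi_{-1}$ equals $e_u$ plus some $e_v$ with $u<v\le-2$. By induction on $j$, these $\xi_u$ can be replaced by $e_u$ without changing the wedge.

The set $\mathcal B(\nu)$ is obtained from the negative integers by removing the $-j_a-1$ and inserting the $i_a$. Sorting the corresponding wedge costs the sign $(-1)^{\sum j_a}$. So the coefficient of $|\nu\rangle$ in the wedge (16) is zero if some $j_a$ lies in $[1,\beta-1)$. Otherwise it is
$$\varepsilon(\nu)\det\big(\mathbf 1[i_a+\beta>j_{a'}]\big)_{a,a'=1}^d .$$
Each column of this matrix consists of ones followed by zeros, and the numbers of ones weakly increase from column to column. The determinant is therefore $1$ if those numbers are $1,2,\dots,d$, and $0$ otherwise. This is the interlacing condition in (5), so (16) holds.

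On $V$ we have $U^2=0$, so $\exp U$ acts on a wedge by applying $1+U$ to each factor. For $\beta=\beta_0-\eta$, every $e_v$ in the sum defining $\xi_u$ has $2v+1+\beta_0>0$, and so is killed by $U$. The vector $Ue_u$ is exactly the term that $\xi_u$ acquires when $\beta$ passes $\beta_0$. ∎

### 4.5 The case $1<t<q^{-1/n}$

Put $\operatorname{ht}(x)=\log|x|/\log t$ and $Q=-\operatorname{ht}(q)$. Then $Q>n$. For a nonempty admissible state $(\mu,m',\nu)$ with base $b$, condition (5) gives
$$\operatorname{ht}(b)-j_1>-\tfrac12(i_1+j_1)\ge1-|\nu|,\qquad \operatorname{ht}(b)<j_1\ \text{ if $\nu$ is not a row}.\tag{17}$$

*Inactive states.* Their admissibility does not change at the wall, by irrationality. We show that the admissible ones produce no residue. This is clear for the empty state.

For a nonempty state, a residue in a $k$-string needs a pole $z$ of level $m$ with $|\operatorname{ht}(z)|\le(k-1)/2$ on the wall. Here $l+|\nu|+k\le n$. There are two cases.

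- If $m<m'$, then by (14) every pole has exponent at least $-j_1-1$. Hence
$$\operatorname{ht}(z)\ge\operatorname{ht}(b)+Q-l-j_1-1>Q-l-|\nu|>k.$$
- If $m>m'$, then $\nu$ is not a row, and every pole has exponent at most $l+i_1+1$. Hence
$$\operatorname{ht}(z)\le\operatorname{ht}(b)+i_1+1-Q<|\nu|-Q<-k.$$

So these terms continue unchanged.

*Active states.* Fix the states of the other colours and the prefix $\mu$. Write $X_\nu$ for the resulting quadruple.

Suppose $(\mu,m,\nu)$ is admissible for some $\nu\ne\emptyset$. By (17), every prefix point has height at least $\operatorname{ht}(b)+Q-l>0$. So $(\mu,m,\emptyset)$ is admissible too, and its admissibility does not change at the wall.

Consequently there are two possibilities. Either no $X_\nu$ occurs on either side of the wall, or on both sides $X_\nu$ occurs exactly when $\nu$ is $\beta$-admissible and $|X_\nu|\le n$.

In the second case $\beta$ increases through the integer $\beta_0=2(l-h)$. The string $(bt^{u+1},\dots,bt^v)$ has centre $w_0$ exactly when $u+v+1=-\beta_0$. On the two sides of the wall define linear functionals by
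$$\Theta_\pm|\nu\rangle=\varepsilon(\nu)\sum_\kappa J(X_\nu,\kappa),$$
with value zero if $|X_\nu|>n$.

The sign in Lemma 2 is the sign of replacing $e_u$ by $e_v$ in $|\nu\rangle$. So $\sum_k\operatorname{Res}_k$ acts as $U$, and (13) says that $\Theta_-$ continues to $\Theta_+\circ\exp U$. By Lemma 3, $\Theta_-(\Phi_{\beta_0-\eta})$ continues to $\Theta_+(\Phi_{\beta_0+\eta})$. These are precisely the contributions of this family to (7) on the two sides.

This completes the proof of (7). ∎

## 5. Positivity

Let $p$ be real. A *positive unit* is a function that is holomorphic near $p$ and positive at the real points near $p$, including $p$.

**Lemma 4.** Conditions (b) and (c) are equivalent and define a relatively open set. They imply that $N_0$ is holomorphic and nonzero at $p$.

*Proof.* Each symbol in (1) depends on $\lambda$ through one of $\lambda_i$, $2\lambda_i$, $\lambda_i\pm\lambda_j$. If that number is at least $K$, the symbol is a positive unit. (The six symbols containing the $t_rt_{r'}$ are taken together.)

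Each of these numbers is a nonnegative integer combination of the gaps $\lambda_i-\lambda_{i+1}$. So replacing every gap by its minimum with $K$ changes $N_\lambda$ by a positive unit. This gives the equivalence. It also gives openness, since the same $K$ works near $p$.

If all gaps equal $K$, then $N_\lambda$ is a positive unit. Hence so is $N_0=N_\lambda/h_\lambda$. ∎

**Lemma 5.** Condition (b) implies (3).

*Proof.* For $2\le k\le n$ and $m\in\{0,1\}$, take $\lambda=((3K)^{n-k},K+m,K^{k-1})$, where exponents denote repetition. By (1), increasing $m$ by one multiplies $h_\lambda$ by a positive unit times
$$\gamma_{k,m}=\frac{(1-t^kq^m)(1-q^{m+1})}{(1-tq^m)(1-t^{k-1}q^{m+1})}.$$
Positivity of $\gamma_{2,0}=(1+t)(1-q)/(1-tq)$ gives $-1<t<q^{-1}$. If $t>1$, positivity of $\gamma_{n,0}$ gives $t^{n-1}q<1$. Positivity of $\gamma_{n,1}$ then gives $t^nq<1$. ∎

**Lemma 6.** Under (b), all $L(f)$ and all $P_\lambda$ are regular at $p$.

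*Proof.* Suppose an irreducible polar hypersurface $Y$ of some $L(f)$ passes through $p$. We have $L\circ D=0$, so by (F1), $Y$ is a component of $\{E_\lambda=0\}$ for some $\lambda\ne0$.

Write $E_\lambda=\phi(t)-s\psi(t)$. The coefficients of $\phi$ are nonnegative and weakly decreasing, and $\phi(0)>0$. So $\phi(t)>0$ for $t>-1$. By Lemma 5, $Y$ is not of the form $t=\text{const}$. It is therefore the irreducible hypersurface $s=\phi(t)/\psi(t)$.

This hypersurface contains generic points with $0<t<1$, because $t_r$ and $t_rt_{r'}^{\pm1}$ are nonconstant on each fibre $s=\text{const}\ne0$. At those points $I(f)=N_0L(f)$ is holomorphic by §4. Hence $N_0$ vanishes along $Y$, contradicting Lemma 4.

Regularity of the $P_\lambda$ now follows by induction from
$$P_\lambda=\mathsf m_\lambda-\sum_{\lambda'<\lambda}h_{\lambda'}^{-1}L(\mathsf m_\lambda P_{\lambda'})P_{\lambda'}.\qquad∎$$

**Lemma 7.** If $p$ is generic and satisfies (b), then every nonreal $t_r$ satisfies the hypothesis of (6).

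*Proof.* Say $t_1=\bar t_0\notin\mathbb R$. Put $A=|t_0|^2>0$ and $B=t_2t_3\in\mathbb R$, so that $s=AB$. Genericity excludes equality in the hypothesis of (6). By openness we may therefore perturb $p$ and assume $s\notin t^{\mathbb Z}q^{\mathbb Z}$.

Let $1\le k\le n$, $\tau=t^{k-1}$ and $m\ge0$. Take $\lambda$ with $n-k$ very large parts followed by $(m,0^{k-1})$, and increase $m$ by one. In the ratio of norms, the factors containing only $q$ and $t$ are positive by (3). The four mixed products $t_rt_{r'}$ contribute a squared modulus. Telescoping the remaining factors and dropping a square gives
$$\rho_{k,m}:=\frac{(1-A\tau q^m)(1-B\tau q^m)(1-s\tau^2q^{m-1})}{(1-s\tau^2q^{2m-1})(1-s\tau^2q^{2m+1})}\cdot\frac{1-s\tau t^{-1}q^m}{1-s\tau^2t^{-1}q^m}>0.$$

We first show that $A,B<1$.

- If both exceed $1$, then $\rho_{1,0}>0$ gives $sq<1$. Then $Aq,Bq<1<s$, so $\rho_{1,1}<0$.
- If exactly one exceeds $1$, then $\rho_{1,0}>0$ gives $sq>1$. So both are positive and $\max(A,B)>s$. Choose $m\ge1$ with $sq^{2m-1}>1>sq^{2m+1}$. Exactly three factors in the first fraction of $\rho_{1,m}$ are negative, and the second fraction is $1$. So $\rho_{1,m}<0$.

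Both cases are impossible. This settles $|t|<1$.

Now let $t>1$. Suppose $k\le n$ is least with $\max(A,B)t^{k-1}>1$. Then $k\ge2$, $A\tau<t$, $B\tau<t$, and $s\tau^2<t^2<q^{-1}$. So $\rho_{k,1}>0$ gives $s\tau^2<1$. Then $\rho_{k,0}>0$ forces both $A\tau>1$ and $B\tau>1$. Their product is $s\tau^2$, a contradiction. ∎

### Proof of Theorem A and the rest of Theorem B

**(a)⇒(b).** Regularity of the unitriangular basis $P_\lambda$ implies regularity of $L$ and of the $h_\lambda$. The $P_\lambda$ have real coefficients by (F1). An orthogonality measure represents $L$, because $P_0=1$. So $h_\lambda=\int P_\lambda^2>0$.

**(b)⇒(a) at generic points.** The polynomials are regular by Lemma 6. By Lemma 7 and (6), all points of the admissible states are real. Strings with centre on $\mathbb T$ are stable under $z\mapsto1/\bar z$. So (7), divided by $N_0$ and pushed forward by $\pi$, represents $L$ by a complex measure $\sigma_p$ with compact support in $\mathbb R^n$.

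For real $f=\sum c_\lambda P_\lambda$ we have
$$\int f^2\,d\sigma_p=\sum c_\lambda^2h_\lambda\ge0.$$
On a compact set, every nonnegative continuous function is a uniform limit of squares of real polynomials. Hence $\sigma_p$ is a probability measure, and it is an orthogonality measure.

For almost all $w$, the $W$-orbit of $(X,w\circ\kappa)$ determines $X$: its points come from the real coordinates, and genericity identifies their colours, levels and exponents. The orbit also determines the strings up to order and inversion, and these operations preserve $\Delta'$. So terms that do not merely differ by reordering $\kappa$ are mutually singular. Each density $\Delta'/N_0$ is therefore nonnegative.

**(b)⇒(a) in general.** By Lemma 4, $p$ is a limit of generic real points satisfying (b). The supports of their measures are locally uniformly bounded. Indeed, the strings are bounded, and by the definitions and §4.5 every point $x$ of an admissible state satisfies
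$$\max(1,t)^{-n}\le|x|\le|t_r|\max(1,t)^n.$$
The moments converge by Lemma 6. So the measures converge weakly to a compactly supported probability measure that represents $L$ at $p$. The same argument gives weak continuity on $\mathcal P$.

**Uniqueness.** Any orthogonality measure has the same moments as $\sigma_p$. The even moments of the coordinates then force it to have compact support. By the Weierstrass theorem it equals $\sigma_p$.

**Criterion (4).** By Lemma 5 we may assume (3). Suppose $st^k<1$ for $0\le k\le2n-2$.

The factors of (1) containing only $q$ and $t$ are of two kinds: $1-q^mt^k$ with $m\ge1$ and $0\le k\le n$, or ratios $(1-t^e)/(1-t^{e+1})$ with $e\geq1$. All are positive units.

The factors $1-sq^mt^k$ with $m\ge0$ are positive. Those with $m=-1$ come only from the zero parts of $\lambda$. They cancel, because with $x=s/q$ we have
$$\frac{1-xt^{2e}}{1-xt^e}\prod_{e'=0}^{e-1}\frac{1-xt^{e+e'}}{1-xt^{e+e'+1}}=1.$$

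So $h_\lambda$ is a positive unit times
$$\prod_{i=1}^n\ \prod_{m=0}^{\lambda_i-1}\ \prod_{r<r'}(1-t_rt_{r'}t^{n-i}q^m).$$
Thus (4) implies (b). Comparing each rectangular partition with the same partition minus its corner shows that (b) implies (4).

Finally, taking all $t_r=0$ shows that every $t$ in (3) occurs. ∎

## 6. Examples outside Stokman's domain

Condition (2) implies $s<1$ and (4). By uniqueness, our measure is Stokman's there. The following points of $\mathcal P$ all violate (2).

**1. The range $1<t<q^{-1/n}$.** Take $t_0$ real and $t_1,t_2,t_3$ real and sufficiently small. At generic points the measure gives positive mass to strings of length at least $2$, on which some $z_i+z_i^{-1}$ are nonreal. By uniqueness, no measure supported on circles and real points, as in [St], can exist.

For $n=2$ and $b=t_0q^m$, the atoms include $(b,bt)$ when $|b|>t^{-1/2}$, and $(b,b/t)$ when $t^{1/2}<|b|<t$.

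**2. Arbitrarily large products $t_rt_{r'}$.** Let $0<t<1$, $t_3=0$ and $0<t_1,t_2<1$. Suppose $t_0t_1$ and $t_0t_2$ lie in the same component of
$$(1,\infty)\setminus\{t^{-i}q^{-m}:0\le i<n,\ m\ge0\}.$$
Then (4) holds.

**3. Arbitrarily large $s$.** Take $(t_0,\dots,t_3)=(x,xq^{1/2},q^{1/4},q^{3/4})$, with $x>0$ large and $s\notin q^{\mathbb Z}$. At $t=1$, formula (1) shows that $h_\lambda$ is a positive constant times
$$\prod_i\prod_{m=0}^{\lambda_i-1}\frac{(1-q^{m+1})^2(1-sq^{m-1})^2}{(1+\sqrt s\,q^{m-1/2})(1+\sqrt s\,q^m)^2(1+\sqrt s\,q^{m+1/2})}>0.$$
By openness, these parameters lie in $\mathcal P$ for all $t$ near $1$.

## References

- [BBC] A. Borodin, A. Bufetov, I. Corwin, *Directed polymers via nested contour integrals*, Ann. Physics 368 (2016).
- [CH] I. Cherednik, B. Hicks, *Integral formulas for DAHA inner products*.
- [G] R. A. Gustafson, *A generalization of Selberg's beta integral*, Bull. Amer. Math. Soc. 22 (1990).
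- [HO] G. J. Heckman, E. M. Opdam, *Yang's system of particles and Hecke algebras*, Ann. of Math. 145 (1997).
- [K] T. H. Koornwinder, *Askey–Wilson polynomials for root systems of type BC*, Contemp. Math. 138 (1992).
- [R] E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010).
- [Sa] S. Sahi, *Nonsymmetric Koornwinder polynomials and duality*, Ann. of Math. 150 (1999).
- [St] J. V. Stokman, *On BC type basic hypergeometric orthogonal polynomials*, Trans. Amer. Math. Soc. 352 (2000). Numbering follows the 1997 preprint.
- [vD] J. F. van Diejen, *Self-dual Koornwinder–Macdonald polynomials*, Invent. Math. 126 (1996).
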